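\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Rh}{\mathcal{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{rems}{\noindent{\bf Remarks}}{}
\newenvironment{proof}{\noindent{\bf Proof}}{\mbox{}\hfill$\Box$\medskip}
\newenvironment{proofof}{\noindent{\bf Proof of}}{\mbox{}\hfill$\Box$\medskip}
\begin{document}
\title{On a ``one per cent'' fundamental theorem of projective geometry and the cross-correlation of Golomb permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The fundamental theorem of projective geometry recovers linear algebra from collinearity. A bijection of a projective space of dimension at least two which preserves collinear triples is induced by a semilinear map, see e.g. \cite{A}. Over a finite field one can count triples, and ask what remains of the theorem if only some of them are preserved.

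Let $P$ be a projective space of dimension at least two over $\F_q$, let $P'$ be a projective space over any field, and let $f:P\to P'$ be any map. Choose a line of $P$ and then three independent points on it, all uniformly at random. We write $\tau(f)$ for the probability that their images lie on a line. We write $\rho(f)$ for the corresponding probability for three independent points of $P$.

Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} \S\,2.3 have treated injections which send almost all lines to lines, and have shown that they agree with a collineation at most points. In this note $\tau(f)$ may be as small as a fixed negative power of $q$. We will find disjoint subsets of $P$, of densities $\alpha_1,\ldots,\alpha_m$, on each of which $f$ is semilinear, and such that
\begin{equation}\label{eq:1}
\tau(f)=\alpha_1^3+\ldots+\alpha_m^3+O\big((\rho(f)+q^{-1})^{\eta}\big)\;.
\end{equation}
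Here $\eta>0$ and the implied constant are absolute. They depend neither on the dimensions nor on the two fields. Some term involving $\rho(f)$ is needed, as a map into a single line shows. For a permutation of $P$ the error is $O(q^{-\eta})$. Unlike the theorem in \cite{KLOS}, formula (\ref{eq:1}) says nothing for bounded $q$.

We apply (\ref{eq:1}) to an open problem on Costas arrays. For primitive elements $g_1,g_2$ of $\F_q$, Golomb \cite{G} defined a permutation $\pi=\pi_{g_1,g_2}$ of $\{1,\ldots,q-2\}$ by
\[
g_1^i+g_2^{\pi(i)}=1\;.
\]
The cross-correlation of two such permutations $\pi,\pi'$ at a shift $(u,v)\in\mathbb{Z}^2$ is the number of $i$ with $1\le i,i+u\le q-2$ and $\pi'(i+u)=\pi(i)+v$. Let $\Gamma(q)$ be its maximum over all shifts and all pairs $\pi\ne\pi'$. For $q\ge4$ let $t_q$ be the least prime factor of $(q-1)/2$ if $q$ is odd, and of $q-1$ if $q$ is even. One calls $q$ safe if $(q-1)/2$ resp. $q-1$ is itself prime.

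Drakakis, Gow, Rickard, Sheekey and Taylor \cite{D} tabulated $\Gamma(q)$ and showed that $\Gamma(q)\ge(q-1)/t_q-1$. The conjecture, as formulated by G\'omez-P\'erez and Winterhof \cite{GW}, is that apart from a few $q\le59$
\begin{equation}\label{eq:2}
\Gamma(q)=\frac{q-1}{t_q}-1\quad\mbox{if $q$ is not safe,}
\end{equation}
and $\Gamma(q)\le1+\sqrt q$ if $q$ is safe. In \cite{GW} this is proved for the subfamily in which $g_2$ is fixed. Liu and Winterhof \cite{LW} obtained a weaker bound for a larger subfamily, and showed that large cross-correlations are rare in the whole family.

We will prove (\ref{eq:2}) for the whole family whenever $q$ is large and $t_q\le q^{\beta}/2$, where $\beta>0$ is absolute. This covers all but $O(X/\log^2X)$ of the prime powers $q\le X$, hence almost all of them. For the remaining large $q$, which include the safe ones, we obtain $\Gamma(q)\le 2q^{1-\beta}$. This appears to be the first bound $o(q)$ in these cases. It falls short of the conjectured one, and for these $q$ the conjecture remains open.

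Section 2 recalls some results from additive combinatorics and draws a consequence for the product of two fields. Planes are treated in section 3 and formula (\ref{eq:1}) is proved in section 4. The last section contains the application.

The arguments of sections 2 and 3 adapt the sum-product and incidence method of Bourgain, Katz and Tao \cite{BKT}. See \cite{J} for that method over general finite fields and \cite{T} for rings with zero divisors. The passage from planes to higher dimensions is modelled on the analysis of low degree tests, as in \cite{RS}, \cite{AS}.

\section{Some facts about sumsets and almost additive maps}

Let $X,Y,Y_i$ be finite non-empty subsets of an abelian group. The additive energy $E(X,Y)$ is the number of solutions of $x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$. The following inequalities are due to Pl\"unnecke and Ruzsa, c.f. \cite{R}, \cite{TV}:

\begin{theorem}\label{t21}
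We have
\[
|Y_1+\ldots+Y_n|\,|X|^{n-1}\le\prod_{i=1}^n|X+Y_i|\quad\mbox{and}\quad|Y_1-Y_2|\,|X|\le|X+Y_1|\,|X+Y_2|\;.
\]
\end{theorem}

We also need the theorem of Balog, Szemer\'edi and Gowers, \cite{TV} \S\,2.5:

\begin{theorem}\label{t22}
There is an absolute constant $C$ with the following property. If $|X|,|Y|\le N$ and $E(X,Y)\ge\varepsilon N^3$ with $0<\varepsilon\le1/2$, then there are $X'\subset X$ and $Y'\subset Y$ with $|X'|,|Y'|\ge\varepsilon^CN$ and $|X'+Y'|\le\varepsilon^{-C}N$.
\end{theorem}

The third ingredient is the linearity test of Blum, Luby and Rubinfeld \cite{BLR}:

\begin{theorem}\label{t23}
Let $\Psi$ be a map between finite abelian groups such that $\Psi(v+w)\ne\Psi(v)+\Psi(w)$ for a proportion at most $1/100$ of the pairs $(v,w)$. Then $\Psi$ agrees with a homomorphism outside a set of density at most $1/50$.
\end{theorem}

From now on $F=\F_q$ has characteristic $p$, and $K$ is any field. Consider the ring $R=F\times K$. We call a subset of $R$ a graph if the projection to $F$ is injective on it. A field homomorphism $\sigma:F\to K$ gives a subfield $k_\sigma=\{(x,\sigma x)\,|\,x\in F\}$ of $R$. The next result is a variant for $R$ of the sum-product theorem of \cite{BKT}. The first step of its proof follows \cite{B}.

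\begin{prop}\label{t24}
There is an absolute constant $C_0$ with the following property. Let $0<\varepsilon\le1/2$ and let $U,U'\subset R$ and $T\subset R^\times$ be graphs such that
\[
|T|\ge\varepsilon q\quad\mbox{and}\quad E(U,tU')\ge\varepsilon q^3\quad\mbox{for all }t\in T\;.
\]
Assume that the fibres of the projection $U'\to K$ have at most $\varepsilon^{C_0}q$ elements. Then there are a field homomorphism $\sigma:F\to K$ and $t_0\in T$ with $|T\cap t_0k_\sigma|\ge\varepsilon^{C_0}q$.
\end{prop}

\begin{proof}
Write $a\lesssim b$ if $a\le\varepsilon^{-O(1)}b$, with an absolute exponent which does not depend on $C_0$. Note that $q\ge\varepsilon^{-C_0}$ since $U'$ is not empty.

For sets $X,Y\subset R$ of size $\gtrsim q$ write $X\sim Y$ if $|X+Y|\lesssim q$. This relation is symmetric. By theorem \ref{t21} it is transitive, as long as it is used a bounded number of times. It is preserved under multiplication of both sets by a unit, and under passage to subsets of size $\gtrsim q$.

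Theorem \ref{t22} gives $U_t\subset U$ and $U'_t\subset U'$ with $U_t\sim tU'_t$. In particular $U_t\sim U_t$ and $U'_t\sim U'_t$. The sets $U_t\times U'_t$ have size $\gtrsim q^2$ and lie in a set of size at most $q^2$. By the Cauchy--Schwarz inequality there are $t_0$ and a set $T'\ni t_0$ of $\gtrsim q$ elements of $T$ such that
\[
|U_t\cap U_{t_0}|\gtrsim q\quad\mbox{and}\quad|U'_t\cap U'_{t_0}|\gtrsim q\quad\mbox{for }t\in T'\;.
\]
With $B=U'_{t_0}$ we get for $t\in T'$
\[
tB\sim tU'_t\sim U_t\sim U_{t_0}\sim t_0B\;.
\]
Set $N(\lambda)=|B+\lambda B|/|B|$ for $\lambda\in R$ and $\Lambda=t_0^{-1}T'$. Then $1\in\Lambda$, and $N\le M$ on $\Lambda$ for some $M\lesssim1$. Theorem \ref{t21} implies that
\[
N(\lambda+\lambda')\le MN(\lambda)N(\lambda')\;,\qquad N(-\lambda)\le MN(\lambda)\;,
\]
and for a unit $\lambda$ that
\[
N(\lambda\lambda')\le N(\lambda)N(\lambda')\;,\qquad N(\lambda^{-1})=N(\lambda)\;.
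\]

Let $B_K$ be the projection of $B$ to $K$. For large $C_0$ we have $|B_K|>M^{27}$ and $|\Lambda|^2>q$. We claim:
\begin{equation}\label{eq:3}
\mbox{if $N(\lambda)\le M^{27}$, then $\lambda$ is zero or a unit.}
\end{equation}
Indeed, if $\lambda=(0,y)\ne0$, then $b+\lambda b'$ determines $b\in B$ and the second component of $b'\in B$. If $\lambda=(x,0)\ne0$, let $b$ run through representatives for the fibres of $B\to B_K$. Then $b+\lambda b'$ determines $b$ and $b'$. In both cases $N(\lambda)\ge|B_K|$.

The differences of distinct elements of $\Lambda$ have $N\le M^4$ and are therefore units. Hence the set
\[
Q=\{(\lambda_1-\lambda_2)/(\lambda_3-\lambda_4)\,|\,\lambda_i\in\Lambda,\ \lambda_3\ne\lambda_4\}
\]
is defined, and $N\le M^8$ on $Q$. It projects onto $F$. For if $\Lambda_F$ is the projection of $\Lambda$ and $\xi\in F$, then the map $(x,y)\mapsto x+\xi y$ cannot be injective on $\Lambda_F^2$.

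Suppose that $N(z)\le M^{17}$, and let $z'\in Q$ have the same first component as $z$. Then $N(z-z')\le M^{27}$, so that $z=z'$ by (\ref{eq:3}). Thus $Q$ is the graph of a map $\sigma:F\to K$, and it contains every $z$ with $N(z)\le M^{17}$. In particular it contains $\Lambda$, $Q+Q$ and $Q\cdot Q$. So $\sigma$ is a field homomorphism and $T'\subset t_0k_\sigma$.
\end{proof}

\section{Collinear triples in a projective plane}

Let $V$ be an $F$-vector space of finite dimension at least three and let $V'$ be a $K$-vector space. We fix a map $f$ from $P=\PP(V)$ to $P'=\PP(V')$ and set
\[
\kappa=\kappa(f)=\rho(f)+q^{-1}\;.
\]
For a subspace $S$ of $P$ let $\hat S\subset V$ be the underlying vector space. For $A\subset P$ put $\mu_S(A)=|A\cap S|/|S|$, and write $\mu=\mu_P$.

An additive map $\varphi:\hat S\to V'$ is semilinear if $\varphi(\lambda v)=\sigma(\lambda)\varphi(v)$ for some field homomorphism $\sigma:F\to K$. Its rank is the dimension of the $K$-span of its image. We call $\varphi$ an embedding of $S$ if the rank equals $\dim\hat S$. In this case every line $\ell\subset S$ determines a line $\langle\varphi(\ell)\rangle$ of $P'$. The set on which $\varphi$ induces $f$ is
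\[
A(\varphi)=\{[v]\in S\,|\,\varphi(v)\ne0\mbox{ and }[\varphi(v)]=f([v])\}\;.
\]

Two independent points on a random line $\ell$ of $P$ coincide with probability $1/(q+1)$. Otherwise they form a uniformly distributed pair of distinct points of $P$. This has two consequences. Firstly, for every $A\subset P$
\begin{equation}\label{eq:4}
\mathbb{E}_\ell\,(\mu_\ell(A)-\mu(A))^2\le q^{-1}\;.
\end{equation}
Secondly, since a triple with two equal members lies on a line,
\begin{equation}\label{eq:5}
\Pr\nolimits_{\ell;\,x,y\in\ell}\,(f(x)=f(y))\le\kappa\;.
\end{equation}

\begin{prop}\label{t31}
a) Let $\varphi,\psi:\hat S\to V'$ be semilinear of rank at least two. Then either $\psi=c\varphi$ for some $c\in K^\times$, or the points $[v]$ for which $\varphi(v),\psi(v)$ are linearly dependent have density at most $2q^{-1/2}$ in $S$.\\
b) Let $3q^{-1/4}\le\gamma\le1$. Up to scalars there are at most $2/\gamma$ such maps $\varphi$ with $\mu_S(A(\varphi))\ge\gamma$.
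\end{prop}

\begin{proof}
a) The field $K$ has only one subfield of order $q$. We may identify it with $F$ in such a way that $\varphi$ is $F$-linear and $\psi(\lambda v)=\lambda^h\psi(v)$, where $h<q$ is a power of $p$.

Assume that $\varphi(v)\wedge\psi(v)$ does not vanish identically. Applying a suitable $F$-linear form on $\Lambda^2V'$ we get a non-zero function $\sum c_{ij}v_iv_j^h$ of the coordinates of $v$. Its $(q/h)$-th power is the function $\sum c_{ij}^{q/h}v_i^{q/h}v_j$. One of these two polynomials has degree at most $\sqrt q+1$, and the Schwartz--Zippel lemma gives the bound.

Now assume that $\varphi(v)\wedge\psi(v)=0$ for all $v$. Fix $v$ with $\varphi(v)\ne0$ and write $\psi(v)=c\varphi(v)$. If $\varphi(w)\notin K\varphi(v)$, then $\psi(w)=c'\varphi(w)$, and the relation at $v+w$ gives $c'=c$. These $w$ form the complement of a proper subspace. Hence $\psi=c\varphi$.

b) If there are $m$ such maps, no two of them proportional, then $1\ge m\gamma-m^2q^{-1/2}$ by a). This is false for $m=\lfloor2/\gamma\rfloor+1$.
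\end{proof}

For the rest of this section $P$ is a plane. Let $\varphi$ be an embedding of $P$. If $\ell\ne\ell'$ meet in $x=[v]$, then $\langle\varphi(\ell)\rangle$ and $\langle\varphi(\ell')\rangle$ meet only in $[\varphi(v)]$. So a point $x\notin A(\varphi)$ lies on at most one line $\ell$ with $f(x)\in\langle\varphi(\ell)\rangle$. Therefore
\begin{equation}\label{eq:6}
\sum_\ell\big|\big(\ell\cap f^{-1}\langle\varphi(\ell)\rangle\big)\setminus A(\varphi)\big|\le|P|\;.
\end{equation}

\begin{prop}\label{t32}
There are absolute constants $C_1,C_2\ge1$ with the following property. Let $0<\delta\le1/2$ and $\kappa\le\delta^{C_2}$. Let $\Rh$ be a set of at least $\delta q^2$ lines of the plane $P$. For each $\ell\in\Rh$ let $L_\ell$ be a line of $P'$ with $|\ell\cap f^{-1}L_\ell|\ge\delta q$. Then there is an embedding $\varphi$ of $P$ such that $\mu(A(\varphi))\ge\delta^{C_1}$ and $\langle\varphi(\ell)\rangle=L_\ell$ for some $\ell\in\Rh$.
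\end{prop}

\begin{proof}
Now $a\gtrsim b$ means $a\ge\delta^{O(1)}b$, with an absolute exponent which does not depend on $C_2$. Put $\nu=4\kappa^{1/4}/\delta$. By taking $C_2$ large we can make $\nu$ and $q^{-1}$ smaller than any fixed power of $\delta$.

By (\ref{eq:5}), the lines on which $f$ takes some value more than $\nu q$ times form a proportion at most $4\kappa/\nu^2\le\kappa^{1/2}$ of all lines. We remove them from $\Rh$, which leaves at least $\delta q^2/2$ lines. Then we have:
\begin{itemize}
\item[(i)] On a line of $\Rh$ every value of $f$ is taken at most $\nu q$ times.
\item[(ii)] Given a point $z$ of $P$ and a line $L$ of $P'$, at most $\nu q$ lines $\ell\in\Rh$ through $z$ have $L_\ell=L$.
\end{itemize}
For (ii) note that each such line contains at least $\delta q/2$ points of $f^{-1}L\setminus\{z\}$, whereas $\mu(f^{-1}L)^3\le\rho(f)$.

We first choose coordinates. Join a point $z$ to a line $\ell\in\Rh$ if $z\in\ell$ and $f(z)\in L_\ell$. The resulting bipartite graph has at least $\delta^2q^3/2$ edges and at most $4q^2$ vertices. So it has a non-empty subgraph in which all degrees are at least $\delta^2q/8$. Fix a point $O$ of this subgraph.

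Call a pair of lines $(c,\ell)$ linked if there is a path $O,c,z,\ell$ in the graph with $f(z)\ne f(O)$ and $L_\ell\ne L_c$. In this case $z=c\cap\ell$, the line $L_c$ joins $f(O)$ and $f(z)$, and we have $O\notin\ell$ and $f(O)\notin L_\ell$. By (i) and (ii) there are $\gtrsim q^3$ linked pairs.

Since $q^2$ lines avoid $O$, H\"older's inequality gives $\gtrsim q^5$ quadruples $(c_0,c_1,c,\ell)$ in which $c_0,c_1,c$ are all linked to $\ell$. By (ii), two of $L_{c_0},L_{c_1},L_c$ coincide for only $O(\nu q^5)$ of them. Hence we can fix $c_0,c_1$ such that the set $H$ of pairs $(c,\ell)$ which complete them to such a quadruple, with $L_{c_0},L_{c_1},L_c$ distinct, has $\gtrsim q^3$ elements.

The lines $L_{c_0}$ and $L_{c_1}$ meet in $f(O)$ and span a plane $\Pi'$. For $(c,\ell)\in H$ the line $L_\ell$ contains the distinct points $f(\ell\cap c_0)$ and $f(\ell\cap c_1)$. So $L_\ell$ lies in $\Pi'$, and then so does $L_c$.

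Choose coordinates $(X_0:X_1:Y)$ in both $P$ and $\Pi'$ such that $c_0$ and $L_{c_0}$ are given by $X_1=0$, and $c_1$ and $L_{c_1}$ by $X_0=0$. We combine the coordinates of corresponding objects in the two planes to elements of $R$. For $(c,\ell)\in H$ the pairs $(c,L_c)$ and $(\ell,L_\ell)$ then have equations
\[
X_1=tX_0\quad\mbox{resp.}\quad Y=uX_0+vX_1\qquad\mbox{with }t\in R^\times,\ u,v\in R\;.
\]
For $z=\ell\cap c_0$, $\ell\cap c_1$, $\ell\cap c$ the pair $(z,f(z))$ has the coordinates
\begin{equation}\label{eq:7}
(1:0:u)\;,\qquad(0:1:v)\;,\qquad(1:t:u+tv)\;.
\end{equation}

Next we find the field homomorphism. Let $U$ and $U'$ be the sets of all $u$ resp. $v$ which occur. By (\ref{eq:7}) they are graphs, and by (i) the fibres of $U'\to K$ have at most $\nu q$ elements. Let $T$ be the set of parameters $t$ of those $c$ which occur in at least $|H|/(2q+2)$ pairs of $H$. It is a graph with $\gtrsim q$ elements. For $t\in T$ there are $\gtrsim q^2$ pairs $(u,v)\in U\times U'$ on which, by (\ref{eq:7}), the sum $u+tv$ takes at most $q$ values. Hence $E(U,tU')\gtrsim q^3$.

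Proposition \ref{t24} now gives $\sigma$ and $t_0$ such that $T'=T\cap t_0k_\sigma$ has $\gtrsim q$ elements. After rescaling $X_1$ in both planes we may assume that $T'\subset k_\sigma$.

Finally we count triangles. Form a second bipartite graph by joining $\ell$ to the point $\ell\cap c$ whenever $(c,\ell)\in H$ and the parameter of $c$ lies in $T'$. It has $\gtrsim q^3$ edges and $O(q^2)$ vertices. Its largest eigenvalue is therefore $\gtrsim q$, and it has $\gtrsim q^6$ closed walks of length six. Only $O(q^5)$ of these repeat a vertex, because two distinct lines meet only once. The others are triangles with sides $\ell_0,\ell_1,\ell$. By (ii), only $O(\nu q^6)$ of them have $L_{\ell_0}=L_{\ell_1}$. So we can fix $\ell_0,\ell_1$ with $L_{\ell_0}\ne L_{\ell_1}$ which form such a triangle with $\gtrsim q^2$ lines $\ell$.

Adding a linear form in $X_0,X_1$ to $Y$, we may assume that $\ell_0$ has $(u,v)=(0,0)$. If the vertex $\ell_0\cap\ell_1$ lies on the line through $O$ with parameter $t$, then by (\ref{eq:7}) the line $\ell_1$ has $(u,v)=(-tw,w)$ for some $w\in R$. Since $\ell_0\ne\ell_1$ and $L_{\ell_0}\ne L_{\ell_1}$, the element $w$ is a unit. Rescaling $Y$ we may assume that $w=1$.

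Let $(u,v)$ belong to a third side $\ell$. The vertices $\ell\cap\ell_0$ and $\ell\cap\ell_1$ lie on distinct lines through $O$, with parameters $t'\ne t''$ in $k_\sigma$. By (\ref{eq:7}),
\[
u+t'v=0\quad\mbox{and}\quad u+t''v=t''-t\;.
\]
It follows that $u,v\in k_\sigma$. Thus the embedding $\varphi(X_0,X_1,Y)=(\sigma X_0,\sigma X_1,\sigma Y)$ satisfies $\langle\varphi(\ell)\rangle=L_\ell$ for $\gtrsim q^2$ lines of $\Rh$. Summing $|\ell\cap f^{-1}L_\ell|$ over these lines and using (\ref{eq:6}) we get $(q+1)|A(\varphi)|+|P|\gtrsim q^3$. Hence $\mu(A(\varphi))\gtrsim1$.
\end{proof}

Let $\Fh$ be the set of embeddings $\varphi$ of $P$ with $\mu(A(\varphi))\ge\delta^{C_1}$. We call a line $\ell$ regular in $P$ if the following two conditions hold:
\begin{itemize}
\item[(R1)] For all $\varphi\in\Fh$ we have $|\mu_\ell(A(\varphi))-\mu(A(\varphi))|\le\delta$.
\item[(R2)] For every line $L$ of $P'$ with $\mu_\ell(f^{-1}L)\ge\delta$ there is some $\varphi\in\Fh$ with $\mu_\ell(f^{-1}L\setminus A(\varphi))\le\delta$.
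\end{itemize}
We enlarge $C_2$ so that $C_2\ge4C_1+7$.

\begin{cor}\label{t33}
If $0<\delta\le1/2$ and $\kappa\le\delta^{C_2}$, then all but a proportion $2\delta$ of the lines of the plane $P$ are regular.
\end{cor}

\begin{proof}
We have $q\ge\delta^{-C_2}$. By proposition \ref{t31} there are at most $2\delta^{-C_1}$ elements of $\Fh$ up to scalars. By proposition \ref{t32}, fewer than $\delta q^2$ lines $\ell$ admit an $L$ as in (R2) which is not of the form $\langle\varphi(\ell)\rangle$ with $\varphi\in\Fh$.

Fix $\varphi\in\Fh$. By (\ref{eq:4}) the inequality in (R1) fails for a proportion at most $1/(q\delta^2)$ of the lines. By (\ref{eq:6}) the inequality in (R2) with $L=\langle\varphi(\ell)\rangle$ fails for a proportion at most $1/(q\delta)$. Summed over $\Fh$, these contribute at most $4\delta^{-C_1-2}/q\le\delta$.
\end{proof}

\section{The structure theorem in arbitrary dimension}

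Now $P$ may again have any dimension at least two. The precise form of (\ref{eq:1}) is as follows.

\begin{theorem}\label{t41}
There are absolute constants $\eta>0$ and $C$ with the following property. For every map $f:P\to P'$ there are semilinear maps $\Phi_1,\ldots,\Phi_m:V\to V'$ of rank at least three, where $0\le m\le2\kappa^{-\eta}$, and disjoint sets $A_i\subset A(\Phi_i)$ such that:\\
a) For three independent points on a random line, the probability that their images lie on a line although the points do not lie in one and the same $A_i$ is at most $C\kappa^\eta$.\\
b) We have $\big|\tau(f)-\sum_i\mu(A_i)^3\big|\le C\kappa^\eta$.
\end{theorem}

Since $\sum\mu(A_i)\le1$, the sum in b) is at most the largest of the numbers $\mu(A_i)^2$. This gives:

\begin{cor}\label{t42}
If $\tau(f)>C\kappa^\eta$, then $K$ contains a field with $q$ elements, and there is a semilinear map $\Phi$ of rank at least three with
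\[
\mu(A(\Phi))\ge\big(\tau(f)-C\kappa^\eta\big)^{1/2}\;.
\]
\end{cor}

\begin{proofof} {\bf theorem \ref{t41}}
Set $\eta=1/(2C_2)$ and define $\delta$ by $\delta^{C_2}=2\kappa^{1/2}$. Then $\kappa^\eta\le\delta\le2\kappa^\eta$. We may assume that $\delta$ is below any given absolute constant, since otherwise $m=0$ will do for large $C$. Note that $q\ge\delta^{-6}$.

Three independent points of a projective space of dimension at least two are collinear with probability at most $2/q$. Three non-collinear points of a random plane $\Pi\subset P$ form a uniformly distributed non-collinear triple of $P$. Hence the mean of $\rho(f|_\Pi)$ is at most $2\kappa$, and $\kappa(f|_\Pi)\le\delta^{C_2}$ for all but a proportion $2\kappa^{1/2}$ of the planes. Call a flag $\ell\subset\Pi$ regular if $\ell$ is regular in $\Pi$ for the map $f|_\Pi$. By corollary \ref{t33}, all but a proportion $3\delta$ of the flags are regular.

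The main step is to show that all but a proportion $O(\delta)$ of the lines $\ell$ of $P$ have the following property:
\begin{itemize}
\item[$(*)$] For every line $L$ of $P'$ with $\mu_\ell(f^{-1}L)\ge10\delta$ there is a semilinear map $\Phi:V\to V'$ of rank at least three with $\mu(A(\Phi))\ge\delta$ and $\mu_\ell(f^{-1}L\setminus A(\Phi))\le\delta$.
\end{itemize}
If $P$ is a plane, every regular line has this property. So let $\dim P\ge3$.

Choose a random line $\ell$, a random non-zero $o\in\hat\ell$, and independent random vectors $v,w\in V$. Except with probability $O(1/q)$, the vectors $v,w$ are linearly independent modulo $\hat\ell$. In this case let $\Pi$ be the plane spanned by $o,v,w$. For $u\in\{v,w,v+w\}$ let $\Pi_u$ be the plane spanned by $\ell$ and $u$, and let $\ell_u$ be the line spanned by $o$ and $u$. We call the choice successful if $v,w$ are independent modulo $\hat\ell$ and moreover:
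\begin{itemize}
\item the nine flags $\ell\subset\Pi_u$, $\ell_u\subset\Pi_u$ and $\ell_u\subset\Pi$ are regular;
\item any two non-proportional embeddings $\chi,\chi'$ of $\Pi$ with $\mu_\Pi(A(\chi))\ge\delta$ and $\mu_\Pi(A(\chi'))\ge\delta$ take linearly independent values at $o$.
\end{itemize}
The group $\mathrm{GL}(V)$ is transitive on the choices with $v,w$ independent modulo $\hat\ell$. So each of the nine flags is uniformly distributed, and so is the pair $(o,\Pi)$. By proposition \ref{t31} the second condition fails with probability at most $8\delta^{-2}q^{-1/2}$. Thus failure has probability $O(\delta)$. By Markov's inequality, for all but a proportion $O(\delta)$ of the lines $\ell$ the conditional probability of failure is at most $1/100$. We prove $(*)$ for such an $\ell$.

Let $L$ be given. For every plane $S$ in which $\ell$ is regular, choose an embedding $\varphi_S$ of $S$ as in (R2). By (R1) we have $\mu_S(A(\varphi_S))\ge8\delta$. Any two of the $\varphi_S$ both induce $f$ on a subset of $\ell$ of density at least $8\delta$. By proposition \ref{t31} we can rescale them so that they all have the same restriction $\psi$ to $\hat\ell$. In particular they belong to the same $\sigma:F\to K$. Distinct planes through $\ell$ meet only in $\ell$. So we may define $\Psi:V\to V'$ by $\Psi=\varphi_S$ on these $\hat S$, and $\Psi=0$ elsewhere.

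Consider a successful choice $(\ell,o,v,w)$. For $u\in\{v,w,v+w\}$ write $\varphi_u=\varphi_{\Pi_u}$. Condition (R1) for $\ell_u\subset\Pi_u$ gives $\mu_{\ell_u}(A(\varphi_u))\ge7\delta$. Now apply (R2) for $\ell_u\subset\Pi$ to the line $\langle\varphi_u(\ell_u)\rangle$, and then (R1). This gives an embedding $\chi_u$ of $\Pi$ with
\[
\mu_{\ell_u}(A(\varphi_u)\cap A(\chi_u))\ge6\delta\quad\mbox{and}\quad\mu_\Pi(A(\chi_u))\ge5\delta\;.
\]
By proposition \ref{t31} we may rescale $\chi_u$ so that $\chi_u=\varphi_u$ on $\hat\ell_u$. Then $\chi_u(o)=\psi(o)$ for all three $u$. By the second condition of success the three $\chi_u$ are proportional, hence equal. Since $\Psi(u)=\chi_u(u)$, we conclude that
\[
\Psi(v+w)=\Psi(v)+\Psi(w)\;.
\]

The field $K$ has characteristic $p$, so the values of $\Psi$ generate a finite group. Theorem \ref{t23} gives an additive map $\Phi$ which agrees with $\Psi$ outside a set of density at most $1/50$. The sets $\hat S\setminus\hat\ell$, for the planes $S\supset\ell$, divide $V\setminus\hat\ell$ into equal parts. The line $\ell$ fails to be regular in at most a proportion $1/50$ of these planes. By Markov's inequality, for at least three quarters of the planes $S\supset\ell$ the map $\varphi_S$ is defined and agrees with $\Phi$ on more than half of $\hat S$. Both maps being additive, $\Phi=\varphi_S$ on $\hat S$ for these $S$.

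For $\lambda\in F$ the additive map $v\mapsto\Phi(\lambda v)-\sigma(\lambda)\Phi(v)$ therefore vanishes on more than half of $V$, hence everywhere. So $\Phi$ is semilinear of rank at least three, and it restricts to $\psi$ on $\hat\ell$. In each of the above planes, $A(\Phi)$ occupies a proportion at least $7\delta$ of $S\setminus\ell$. Hence $\mu(A(\Phi))\ge\delta$, and $(*)$ is proved.

Now let $\Phi_1,\ldots,\Phi_m$ represent, up to scalars, the semilinear maps of rank at least three with $\mu(A(\Phi))\ge\delta$. By proposition \ref{t31} we have $m\le2/\delta$, and the set $D$ of points lying in two of the $A(\Phi_i)$ has density at most $m^2q^{-1/2}=O(\delta)$. Put $A_i=A(\Phi_i)\setminus D$. For every pair $(\ell,L)$ as in $(*)$ fix one $\Phi_{\ell,L}$ among the $\Phi_i$ which satisfies its conclusion.

Let $x,y,z$ be independent points on a random line $\ell$. If the event in a) occurs, then so does one of the following:
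\begin{itemize}
\item The line $\ell$ does not satisfy $(*)$, or one of the points lies in $D$, or two of the images coincide. By (\ref{eq:5}) this has probability $O(\delta)$.
\item The images are distinct and lie on a line $L$ with $\mu_\ell(f^{-1}L)<10\delta$. Since $x$ and $y$ determine $L$, this has probability at most $10\delta$.
\item The images are distinct and lie on a line $L$ as in $(*)$, but one of the points is not in $A(\Phi_{\ell,L})$. Since the other two points determine $L$, this has probability at most $3\delta$.
\end{itemize}
This proves a). Conversely, three collinear points of $A_i$ have images on a line. The probability that $x,y,z\in A_i$ is $\mathbb{E}_\ell\,\mu_\ell(A_i)^3$, which by (\ref{eq:4}) differs from $\mu(A_i)^3$ by at most $3q^{-1/2}$. Summing over $i$ we get b).
\end{proofof}

\begin{rems}
1) The square root in corollary \ref{t42} is asymptotically best possible. Fix $m$, divide $P$ into $m$ nearly equal parts, and let $f$ be given on them by $m$ distinct elements of $\mathrm{PGL}(V)$. As $q\to\infty$ we have $\rho(f)\to0$ and $\tau(f)\ge m^{-2}$. By proposition \ref{t31} no semilinear map induces $f$ on a set of density greater than $1/m+o(1)$.\\
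2) All constants are effective. We have made no attempt to optimize $\eta$.
\end{rems}

\section{The cross-correlation of Golomb permutations}

Let $r,s$ be positive integers prime to $q-1$ and let $a,b\in F^\times$. We consider the system
\begin{equation}\label{eq:8}
x+y=1\;,\qquad ax^r+by^s=1\;,\qquad x,y\in F^\times\;.
\end{equation}
The exponents may be as large as $q$, so that the degree gives no useful bound for the number of solutions. Put $\beta=\min(\eta/4,1/20)$.

\begin{prop}\label{t51}
Assume that $q$ is sufficiently large and that (\ref{eq:8}) has more than $q^{1-\beta}$ solutions. Then there is a power $h<q$ of $p$ such that both $\gcd(r-h,q-1)$ and $\gcd(s-h,q-1)$ are at least $q^{1-2\beta}$.
\end{prop}

\begin{proof}
Let $f$ be the permutation of the projective plane over $F$ which is given by $f(x,y)=(x^r,y^s)$ on $F^2$ and by the identity at infinity. Then $\kappa\le3/q$.

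Let $\lambda,\lambda'\in F^\times$. Every solution $(x,y)$ of (\ref{eq:8}) gives a point $(x/\lambda,y/\lambda')$ on the line $\lambda X+\lambda'Y=1$ whose image lies on the line $a\lambda^rX+b\lambda'^sY=1$. As there are $(q-1)^2$ such lines, we get $\tau(f)\ge(1-o(1))q^{-3\beta}$. Since $3\beta<\eta$, corollary \ref{t42} gives a collineation $\Phi$ which agrees with $f$ on a set $A\subset(F^\times)^2$ with $|A|\ge q^{2-3\beta/2}/3$.

At least two vertical lines contain two points of $A$. Their images under $\Phi$ are vertical, so $\Phi$ fixes the vertical direction. The same holds for the horizontal direction. Hence, for some power $h<q$ of $p$,
\[
\Phi(x,y)=(cx^h+e,\;c'y^h+e')\;.
\]
The set $Z$ of $x\in F^\times$ with $x^r=cx^h+e$ has at least $q^{1-3\beta/2}/3$ elements. If $x$ and $\lambda x$ lie in $Z$, then
\[
c(\lambda^r-\lambda^h)x^h=(1-\lambda^r)e\;.
\]
If $e\ne0$, this has at most one solution $x$ for each $\lambda\ne1$. Then $|Z|(|Z|-1)\le q$, which is false. Hence $e=0$ and $|Z|=\gcd(r-h,q-1)$. The argument for $s$ is the same.
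\end{proof}

\begin{theorem}\label{t52}
For all sufficiently large prime powers $q$ we have
\[
\frac{q-1}{t_q}-1\;\le\;\Gamma(q)\;\le\;\max\Big(\frac{q-1}{t_q}-1,\;q^{1-\beta}\Big)\;.
\]
\end{theorem}

\begin{proof}
Write $t=t_q$. For the lower bound, which is in \cite{D}, choose $r\not\equiv1\bmod(q-1)$ prime to $q-1$ with $r\equiv1\bmod(q-1)/t$. This is possible since either $t$ is odd or $4$ divides $q-1$. Then $\pi_{g_1,g_2}$ and $\pi_{g_1^r,g_2}$ agree in exactly $(q-1)/t-1$ places.

Now let $\pi=\pi_{g_1,g_2}$ and $\pi'=\pi_{g_1^r,g_2^s}$ be distinct, and assume that their cross-correlation $n$ at $(u,v)$ exceeds $q^{1-\beta}$. Every index $i$ counted by $n$ gives a solution $x=g_1^i$, $y=g_2^{\pi(i)}$ of (\ref{eq:8}) with $a=g_1^{ru}$ and $b=g_2^{sv}$. Multiplying $r$ and $s$ by the same power of $p$ does not change $\pi'$. So we may assume that proposition \ref{t51} holds with $h=1$. Then
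\[
m=\frac{q-1}{\gcd(r-1,q-1)}\quad\mbox{and}\quad m'=\frac{q-1}{\gcd(s-1,q-1)}
\]
are at most $q^{1/10}$. They are not both $1$, because $\pi\ne\pi'$. If $q$ is odd, then $r$ and $s$ are odd, so that $m$ and $m'$ divide $(q-1)/2$. Hence for every $q$ each of $m,m'$ is either $1$ or at least $t$. In particular $t\le q^{1/10}$.

For a solution of (\ref{eq:8}), the elements $\zeta=x^{r-1}$ and $\zeta'=y^{s-1}$ are roots of unity of order dividing $m$ resp. $m'$, and
\[
x+y=1\;,\qquad a\zeta x+b\zeta'y=1\;.
\]
For given $\zeta,\zeta'$ this has at most one solution unless $a\zeta=b\zeta'=1$. So all but at most $mm'\le q^{1/5}$ solutions satisfy
\begin{equation}\label{eq:9}
ax^{r-1}=by^{s-1}=1\;.
\end{equation}

First assume that $m,m'\ge t$. Condition (\ref{eq:9}) confines $x$ and $1-x$ to cosets of the subgroups of index $m$ resp. $m'$ in $F^\times$. Expand the indicator functions of these cosets in characters. Every Jacobi sum other than that of the trivial pair has absolute value at most $\sqrt q$. Hence for large $q$
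\[
n\le\frac{q}{mm'}+\sqrt q+q^{1/5}\le\frac{q}{2t}+2\sqrt q<\frac{q-1}{t}-1\;.
\]

Next assume that $m'=1$. Then $b=1$, since some solution satisfies (\ref{eq:9}). From here we can argue as in \cite{GW}, lemma 2. Every solution satisfies $ax^r=x$, that is
\[
(r-1)i+ru\equiv0\bmod(q-1)\;.
\]
Thus $i$ lies in a single residue class modulo $m$, and $d=(q-1)/m$ divides $u$. If $u=0$, this class is the zero class, and there are $d-1$ possible values of $i$. If $u\ne0$, then $|u|\ge d\ge m$. So $i$ is confined to an interval of at most $q-1-m=(d-1)m$ integers, and again there are at most $d-1$ values. Hence $n\le d-1\le(q-1)/t-1$.

The case $m=1$ is symmetric, with $\pi(i)$ and $v$ in place of $i$ and $u$.
\end{proof}

\begin{cor}\label{t53}
For all sufficiently large $q$ with $t_q\le q^\beta/2$ we have $\Gamma(q)=(q-1)/t_q-1$. For all other sufficiently large $q$ we have $\Gamma(q)\le2q^{1-\beta}$. The number of prime powers $q\le X$ for which the equality fails is $O(X/\log^2X)$.
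\end{cor}

\begin{proof}
The first two assertions follow at once from theorem \ref{t52}. For the last one we may ignore proper prime powers and all $q\le\sqrt X$. If $q>\sqrt X$ is prime and $t_q>q^\beta/2$, then neither $n=(q-1)/2$ nor $2n+1$ has a prime factor below $X^{\beta/2}/2$. By the upper bound sieve \cite{HR} there are $O(X/\log^2X)$ such integers $n\le X$.
\end{proof}

\end{document}
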